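\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Small Data Well-Posedness for\\ Derivative Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pornnopparath's theorem on the equation $i\partial_tu+\Delta u=P(u,\bar u,\partial_xu,\partial_x\bar u)$ on the line, where $P$ is a polynomial vanishing to third order. The equation is locally well-posed for small data in $H^s$ when $s\ge\frac32$, and when $s\ge\frac12$ if no monomial contains two derivatives. Two exact formulas bound the Duhamel term pointwise by an average of moduli of free waves, so it inherits their linear and bilinear estimates. The only dispersive inequality we quote for this theorem is the $L^4_tL^\infty_x$ Strichartz estimate. For nonlinearities of degree five or more, the method also gives global well-posedness, including the previously excluded endpoints $s=\frac12$ and $s=\frac32$, and it reaches the critical Sobolev space for nonlinearities in divergence form.
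\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+\Delta u=P(u,\bar u,\partial_xu,\partial_x\bar u),\\
u(0)=u_0\in H^s(\R),
\end{cases}
\end{equation}
where $u$ is complex-valued and the monomials of the polynomial $P$ have degrees between $d$ and $l$, with $3\le d\le l$. Kenig, Ponce and Vega \cite{KPV93} solved \eqref{eq} for small data in $H^{7/2}$ by means of local smoothing. Hayashi and Ozawa \cite{HO} treated large data in $H^3$, and Kondo and Okamoto \cite{KO} recently characterized the smooth nonlinearities for which the problem is well-posed when $s>\frac52$. For the nonlinearity $i\partial_x(|u|^2u)$, Takaoka \cite{Tak} reached $H^{1/2}$ by a gauge transformation, and below that regularity the flow is not uniformly continuous \cite{BL}.

Low regularity results without a gauge were obtained for the closely related generalized Benjamin--Ono equations. Molinet and Ribaud \cite{MR} handled small data in $B^{1/2}_{2,1}$ in the cubic case, and at critical regularity in degree five and higher. Guo \cite{Guo} reached $H^{1/2}$ in the cubic case using the spaces of Ionescu and Kenig \cite{IK}, and observed that his argument applies to $|u|^2\partial_xu$. Tu and Zhou \cite{TZ} gave a proof for the modified Benjamin--Ono equation based on a div-curl lemma.

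For general $P$, the following theorem is due to Pornnopparath \cite{Por}, whose method was later carried over to fourth order equations in \cite{HIT}. Our purpose is to give it a simpler proof.

\begin{theorem}\label{t1}
Let $I=[-1,1]$, and assume one of the following:
\begin{enumerate}
\item[(A)] $s\ge\frac12$, and each monomial of $P$ contains at most one derivative;
\item[(B)] $s\ge\frac32$.
\end{enumerate}
There are a Banach space $X^s\subset C(I;H^s)$ and $\varepsilon=\varepsilon(s,P)>0$ such that, whenever $\n{u_0}_{H^s}\le\varepsilon$, problem \eqref{eq} has exactly one solution with $\n u_{X^s}\le2\varepsilon$. The map $u_0\mapsto u$ is Lipschitz from this ball of $H^s$ to $X^s$.
\end{theorem}

\noindent\emph{Remark:} The space $X^s$ is defined in Section \ref{s3}. For $u\in X^s$ the nonlinearity is a locally integrable function, and the equation is understood in the sense of distributions.

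\medskip
The same proof is global in time when the degree is at least five. In \cite{Por} the next result was obtained for $s>\frac12$ and $s>\frac32$ respectively; here the endpoints are included.

\begin{theorem}\label{t2}
If $d\ge5$, then Theorem \ref{t1} holds on every interval $I$ containing $0$, including $I=\R$, with $\varepsilon$ independent of $I$.
\end{theorem}

Finally, consider the equation in divergence form
\begin{equation}\label{div}
i\partial_tu+\Delta u=\partial_xQ(u,\bar u),\qquad u(0)=u_0,
\end{equation}
where the monomials of $Q$ have degrees between $d$ and $l$. The critical exponent for a monomial of degree $k$ is $s_k=\frac12-\frac1{k-1}$.

\begin{theorem}\label{t3}
Let $d\ge5$ and $s\ge s_l$. On every interval $I$ containing $0$, the conclusion of Theorem \ref{t1} holds for \eqref{div}, with a suitable Banach space in place of $X^s$ and with $\varepsilon$ independent of $I$. If $l=d$, it also holds with $\dot H^{s_d}$ in place of $H^s$.
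\end{theorem}

\noindent\emph{Remark:} For $l=d$ this is Theorem 1.3 of \cite{Por}. That theorem is stated for $s\ge s_d$ even when $l>d$, but the estimates proved there concern products of exactly $d$ factors. We make no claim for $s_d\le s<s_l$, where the terms of top degree are supercritical. For instance, let $Q=u^5+u^6$. The data $g(\lambda x)$, $\lambda\to\infty$, show that the sextic term of the Picard iteration is unbounded on $H^s$ for $s<s_6$.

\medskip
The difficulty in Theorem \ref{t1} is to prove the bilinear $L^2$ estimate, without a logarithmic loss, for solutions whose forcing lies only in $L^1_xL^2_t$. In \cite{Por} this is done with a decomposition from \cite{BIKT}. The response to a point source is approximated by a free wave cut off to a half-line, the remainder is estimated in each norm, and the products of the resulting pieces are estimated in turn. We keep the idea of the half-line, and the outline of the frequency analysis in \cite{Por}, but make three changes.

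First, we split the source according to its \emph{time} frequency. The resonant part is then solved exactly by a free wave on a half-line, and the other part exactly by a superposition of modulated free waves. There is no remainder. (The Fourier transform in time is used for local smoothing in \cite{KPV93}, and the superposition is the usual transference argument for $X^{s,b}$ spaces \cite[Lemma 2.9]{Tao}.)

Second, we use a norm that depends only on $|u|$ and inherits every weighted Lebesgue estimate for free waves. It is an instance of the second associate norm from the theory of Banach function spaces. Cutoffs, modulations and complex conjugates cost nothing in it, and we need no separate space for the nonlinearity. For other approaches to transference see \cite{IK,Guo} and, in higher dimensions, \cite{Bej}.

Third, Theorem \ref{t1} turns out not to require the sharp maximal estimate in $L^2_xL^\infty_t$. The crude bound given by the fundamental theorem of calculus is enough.

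Section \ref{s2} collects the estimates for free waves, Section \ref{s3} contains the linear estimate, and Section \ref{s4} completes the proof of Theorem \ref{t1}. Theorem \ref{t3} is proved in Section \ref{s5}, without the modulation analysis used in \cite{Por} for $d=5$. Theorem \ref{t2} is proved in Section \ref{s6}.

\medskip
\noindent\textbf{Notations.} Space-time norms and integrals are taken over $I\times\R$. We write $\hat g(\xi)=\int e^{-ix\xi}g\,dx$ and $L=i\partial_t+\Delta$. The solution of $Lw=F$, $w(0)=0$ is denoted by $\D F$. It is unique among continuous functions with values in a Sobolev space, and for $F\in L^1_{\rm loc}(I;L^2)$ it equals $-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'$.

Fix a smooth even function $\psi$ supported in $[-2,2]$, with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. For dyadic $N$ put
\[
\psi_N(\xi)=\psi(\xi/N)-\psi(2\xi/N),\qquad A_N=\{N/4\le|\xi|\le4N\}.
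\]
Except in Section \ref{s5}, we take $N\in\{1,2,4,\dots\}$ and redefine $\psi_1=\psi$ and $A_1=[-4,4]$. Let $P_N$ be the multiplier with symbol $\psi_N$, and $\phi_N$ its kernel. We use the norm $\n g_{H^s}^2=\sum_NN^{2s}\n{P_Ng}_{L^2}^2$. The set of normalized free waves of frequency $N$ is
\[
\W_N=\{e^{it\Delta}g:\ \n g_{L^2}\le1,\ \supp\hat g\subset A_N\}.
\]
Implicit constants may depend on the exponents and on the nonlinearity.

\section{Preliminary Results}\label{s2}

We quote the Strichartz estimate $\n{e^{it\Delta}g}_{L^4_tL^\infty_x}\lesssim\n g_{L^2}$; see \cite[Theorem 2.3]{Tao}. The following bounds are classical.

\begin{prop}\label{free}
For $W\in\W_N$ and $V\in\W_M$ we have $\n W_{L^\infty_tL^2_x}\le1$ and
\begin{align}
\n W_{L^q_tL^\infty_x}&\lesssim N^{\frac12-\frac2q}&&\text{if }4\le q\le\infty,\label{str}\\
\n W_{L^2_xL^\infty_t}&\lesssim N&&\text{if }I=[-1,1]\text{ and }N\ge1,\label{max}\\
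\n W_{L^\infty_xL^2_t}&\lesssim N^{-\frac12}&&\text{if }0\notin A_N,\label{smo}\\
\n{WV}_{L^2_{t,x}}&\lesssim N^{-\frac12}&&\text{if }M\le N/32.\label{bil}
\end{align}
\end{prop}

\begin{proof}
Estimate \eqref{str} is the Strichartz estimate for $q=4$ and Bernstein's inequality for $q=\infty$; H\"older's inequality gives the other cases. For \eqref{max}, integrate the inequality
\[
\sup_{t\in I}|W|^2\le\int_I\big(|W|^2+2|W||\partial_tW|\big)\,dt
\]
in $x$, and use $\n{\partial_tW(t)}_{L^2}\le16N^2$. For \eqref{smo}, substitute $\mu=\xi^2$ on each half of $A_N$ in the Fourier integral for $W$, and apply Plancherel's theorem in $t$. For \eqref{bil}, write $WV$ as an integral over $(\xi,\eta)\in A_N\times A_M$. On this set the map $(\xi,\eta)\mapsto(\xi+\eta,\xi^2+\eta^2)$ is injective, with Jacobian $2|\xi-\eta|\ge N/4$. Change variables and apply Plancherel's theorem in $(t,x)$.
\end{proof}

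\section{The Main Linear Estimate}\label{s3}

For a measurable function $u$ on $I\times\R$, define
\begin{equation}\label{norm}
\n u_{X_N}=\sup\Big\{\iint|u|\,h:\ h\ge0,\ \iint|W|\,h\le1\text{ for all }W\in\W_N\Big\}.
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The norm $X_N$ depends only on $|u|$ and increases with $|u|$. It is invariant under translations in $x$, and it obeys Minkowski's integral inequality and Fatou's lemma.
\item[(b)] If $\supp\hat g\subset A_N$, then $\n{e^{it\Delta}g}_{X_N}\le\n g_{L^2}$.
\item[(c)] All the estimates of Proposition \ref{free} hold for arbitrary functions $W,V$ with $\n W_{X_N}\le1$ and $\n V_{X_M}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate, since \eqref{norm} is a supremum of weighted $L^1$ norms and $\W_N$ is translation invariant. For (c), let $Y$ be a mixed Lebesgue norm and $\rho$ a measurable function, and suppose that $\n{\rho W}_Y\le B$ for all $W\in\W_N$. If $h\ge0$ lies in the unit ball of the mixed norm with the dual exponents, then $|\rho|h/B$ is admissible in \eqref{norm}. Hence $\n{\rho u}_Y\le B\n u_{X_N}$ for all $u$. The linear estimates follow with $\rho=1$. For \eqref{bil}, apply this first with $\rho\in\W_M$, and then at frequency $M$ with $\rho$ in the unit ball of $X_N$.
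\end{proof}

From now on we use \eqref{str}--\eqref{bil} in this extended form. By (a), convolution in $x$ with an $L^1$ function is bounded on $X_N$. In particular,
\begin{equation}\label{bern}
\n{P_Mu}_{X_N}\lesssim\n u_{X_N},\qquad\n{\partial_xP_Nu}_{X_N}\lesssim N\n{P_Nu}_{X_N}.
\end{equation}
Let $X^s$ consist of those $u\in C(I;L^2)$ for which
\[
\n u_{X^s}=\Big(\sum_NN^{2s}\n{P_Nu}_{X_N}^2\Big)^{1/2}<\infty.
\]
By (c), $X^s$ embeds in the bounded functions of $C(I;H^s)$, and by Fatou's lemma it is complete. By \eqref{bern}, the partial sums of $\sum_NP_Nu$ converge to $u$ in $X^s$. Moreover,
\begin{equation}\label{hom}
\n{\bar u}_{X^s}=\n u_{X^s},\qquad\n{e^{it\Delta}u_0}_{X^s}\le\n{u_0}_{H^s}.
\end{equation}

\begin{theorem}\label{lin}
Uniformly in $I$ and $N$,
\begin{align}
\n{\D P_NF}_{X_N}&\lesssim\n F_{L^1_tL^2_x},\label{lin1}\\
\n{\D P_NF}_{X_N}&\lesssim N^{-\frac12}\n F_{L^1_xL^2_t}\qquad\text{if }0\notin A_N.\label{lin2}
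\end{align}
\end{theorem}

\begin{proof}
We have $|\D P_NF|\le\int_I|e^{it\Delta}e^{-it'\Delta}P_NF(t')|\,dt'$, so \eqref{lin1} follows from Lemma \ref{basic}(a),(b).

For \eqref{lin2}, we may extend $F$ by zero and take $I=\R$. Since $P_NF(t,x)=\int\phi_N(x-y)F(t,y)\,dy$, Minkowski's inequality and translation invariance reduce us to proving
\begin{equation}\label{point}
\big\|\D\big(\phi_N(x)f(t)\big)\big\|_{X_N}\lesssim N^{-\frac12}\n f_{L^2}.
\end{equation}
It is enough to find some $w\in C(\R;L^2)$, with spatial frequencies in $A_N$, such that
\[
Lw=\phi_Nf,\qquad\n w_{X_N}\lesssim N^{-\frac12}\n f_{L^2}.
\]
Indeed, then $\D(\phi_Nf)=w-e^{it\Delta}w(0)$, and $\n{w(0)}_{L^2}\le\n w_{X_N}$.

Write $f(t)=\int e^{-it\mu}a(\mu)\,d\mu$, so that $\n a_{L^2}\sim\n f_{L^2}$. By density and Fatou's lemma we may assume $a\in C_c^\infty$. Let $J=[N^2/16,16N^2]$, and split $f=f_1+f_2$ according to $a_1=a1_J$ and $a_2=a-a_1$. We take $w=w_1+w_2$, where $w_1$ and $w_2$ are as follows.

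\smallskip
\noindent\emph{The resonant part.} The function
\[
W(t,x)=2\int_{N/4}^{4N}\sin(x\xi)\,e^{-it\xi^2}a(\xi^2)\,d\xi
\]
is the free wave $e^{it\Delta}g$ with $\hat g(\xi)=-2\pi i\sgn(\xi)a_1(\xi^2)$. Thus $\supp\hat g\subset A_N$, and the substitution $\mu=\xi^2$ gives
\[
\n g_{L^2}\lesssim N^{-\frac12}\n f_{L^2},\qquad W(t,0)=0,\qquad\partial_xW(t,0)=f_1(t).
\]
The last two identities show that $L(1_{x>0}W)=\delta_0(x)f_1(t)$. Therefore $w_1=P_N(1_{x>0}W)$ satisfies
\[
Lw_1=\phi_Nf_1,\qquad\n{w_1}_{X_N}\lesssim\n W_{X_N}\lesssim N^{-\frac12}\n f_{L^2}.
\]

\noindent\emph{The nonresonant part.} Define $g_\lambda$ by $\hat g_\lambda(\xi)=\psi_N(\xi)a_2(\lambda+\xi^2)$. Since $N^2/4\le\xi^2\le4N^2$ on the support of $\psi_N$, we have $g_\lambda=0$ for $|\lambda|<N^2/8$. By Plancherel and Fubini, $\int\n{g_\lambda}_{L^2}^2\,d\lambda\lesssim N\n f_{L^2}^2$. Put
\[
w_2=\int_{|\lambda|\ge N^2/8}e^{-it\lambda}\,e^{it\Delta}g_\lambda\,\frac{d\lambda}\lambda.
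\]
The spatial Fourier transform of $Lw_2$ is
\[
\int e^{-it(\lambda+\xi^2)}\psi_N(\xi)a_2(\lambda+\xi^2)\,d\lambda=\psi_N(\xi)f_2(t),
\]
so $Lw_2=\phi_Nf_2$. By Lemma \ref{basic}(a),(b) and Cauchy--Schwarz,
\[
\n{w_2}_{X_N}\le\int_{|\lambda|\ge N^2/8}\n{g_\lambda}_{L^2}\frac{d\lambda}{|\lambda|}\lesssim N^{-1}N^{\frac12}\n f_{L^2}.\qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{t1}}\label{s4}

In this section $I=[-1,1]$. One multilinear estimate covers both (A) and (B).

\begin{theorem}\label{multi}
Let $k\ge3$ and $\alpha_1,\dots,\alpha_k\in\{0,1\}$. Suppose either that $s\ge\frac12$ and $\sum\alpha_j\le1$, or that $s\ge\frac32$. Then
\begin{equation}\label{mu}
\Big\|\D\prod_{j=1}^k\partial_x^{\alpha_j}u_j\Big\|_{X^s}\lesssim\prod_{j=1}^k\n{u_j}_{X^s}.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that each $u_j$ has finitely many nonzero dyadic pieces. Normalize $\n{u_j}_{X^s}=1$ and put $c_j(N)=N^s\n{P_Nu_j}_{X_N}$, so that $\n{c_j}_{\ell^2}=1$. Expand the product into the terms $\prod_j\partial_x^{\alpha_j}P_{N_j}u_j$. The hypotheses are symmetric in $j$, so we may restrict to $N_1\ge\dots\ge N_k$. By \eqref{bern}, each term can be written as $v_1\cdots v_k$, where $v_j$ is a constant multiple of the $j$th factor and
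\begin{equation}\label{v}
\n{v_1}_{X_{N_1}}\lesssim N_1^{1-s}c_1(N_1),\qquad\n{v_j}_{X_{N_j}}\lesssim N_j^{-\frac12}c_j(N_j)\quad(j\ge2).
\end{equation}
When $s\ge\frac32$ the factors already satisfy these bounds. Otherwise there is at most one derivative; if it falls on a factor with $j\ge2$, divide that factor by $N_j$ and multiply the first by $N_j\le N_1$. By \eqref{str},
\begin{equation}\label{vq}
\n{v_j}_{L^q_tL^\infty_x}\lesssim N_j^{-2/q}\qquad(j\ge2,\ 4\le q\le\infty).
\end{equation}

We record two consequences. First, using \eqref{max} for $v_k$ and \eqref{vq} with $q=\infty$ for the other factors,
\begin{equation}\label{low1}
\n{v_3\cdots v_k}_{L^2_xL^\infty_t}\lesssim N_k^{\frac12}c_k(N_k).
\end{equation}
Second, let $R=v_4\cdots v_k$, with $R=1$ if $k=3$. Using \eqref{vq} with $q=4k$ and H\"older's inequality on $I$,
\begin{equation}\label{low2}
\sum_{N_4,\dots,N_k}\big(\n R_{L^2_tL^\infty_x}+\n R_{L^4_tL^\infty_x}\big)\lesssim1.
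\end{equation}

We claim that, for fixed $N$ and $N_1$,
\begin{equation}\label{claim}
\sum_{N_2,\dots,N_k}\n{\D P_N(v_1\cdots v_k)}_{X_N}\lesssim N_1^{-s}c_1(N_1).
\end{equation}
The left side vanishes unless $N\le4kN_1$. So the claim bounds the left side of \eqref{mu} by the $\ell^2_N$ norm of $\sum_{N_1\gtrsim N}(N/N_1)^sc_1(N_1)$, which is $O(1)$ by Young's inequality. We prove \eqref{claim} in three cases.

\smallskip
\noindent\emph{Case I: $N_2\le N_1/(32k)$.} The product has frequencies $|\xi|\ge N_1/4$, so we may assume $N\ge N_1/8\ge2$. By \eqref{lin2}, \eqref{bil} and \eqref{low1},
\begin{align*}
\n{\D P_N(v_1\cdots v_k)}_{X_N}&\lesssim N_1^{-\frac12}\n{v_1v_2}_{L^2_{t,x}}\n{v_3\cdots v_k}_{L^2_xL^\infty_t}\\
&\lesssim N_1^{-s}c_1(N_1)\Big(\frac{N_k}{N_2}\Big)^{\frac12}c_2(N_2)c_k(N_k).
\end{align*}
If $N_2=2^nN_k$, there are at most $(n+1)^{k-3}$ choices of the intermediate frequencies. Now \eqref{claim} follows from Cauchy--Schwarz:
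\[
\sum_{n\ge0}(n+1)^{k-3}2^{-n/2}\sum_{N_k}c_2(2^nN_k)c_k(N_k)\lesssim1.
\]

\noindent\emph{Case II: $N_2>N_1/(32k)$ and $N_3\le N_1/32$.} By \eqref{bil} and \eqref{vq},
\[
\n{v_1\cdots v_k}_{L^1_tL^2_x}\le\n{v_1v_3}_{L^2_{t,x}}\n{v_2}_{L^4_tL^\infty_x}\n R_{L^4_tL^\infty_x}\lesssim N_1^{-s}c_1(N_1)N_3^{-\frac12}\n R_{L^4_tL^\infty_x}.
\]
There are $O(1)$ values of $N_2$, and $\sum N_3^{-1/2}<\infty$. Thus \eqref{lin1} and \eqref{low2} give \eqref{claim}.

\smallskip
\noindent\emph{Case III: $N_3>N_1/32$.} By \eqref{vq},
\[
\n{v_1\cdots v_k}_{L^1_tL^2_x}\le\n{v_1}_{L^\infty_tL^2_x}\n{v_2}_{L^4_tL^\infty_x}\n{v_3}_{L^4_tL^\infty_x}\n R_{L^2_tL^\infty_x}\lesssim N_1^{-s}c_1(N_1)\n R_{L^2_tL^\infty_x}.
\]
There are $O(1)$ values of $N_2$ and $N_3$, and we conclude as in Case II.

\smallskip
For general $u_j$, apply \eqref{mu} to the partial sums of $\sum_NP_Nu_j$. By multilinearity the Duhamel terms converge in $X^s$. To identify the limit, it suffices to check that the products converge in $L^1_{\rm loc}$ to the pointwise product.

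Let $u\in X^{1/2}$. By \eqref{str}, $\sum P_Nu$ converges in $L^q_tL^\infty_x$ for $4\le q<\infty$. This settles the case $s\ge\frac32$, where all the factors belong to $X^{1/2}$. In the other case we also need that $\sum\partial_xP_Nu$ converges in $L^2_{\rm loc}$. Take a Schwartz function $\chi(x)$ with $\supp\hat\chi\subset[-1,1]$ that has no zero on a given compact set. The functions $\chi\,\partial_xP_Nu$, $N\ge2$, have boundedly overlapping Fourier supports. By \eqref{smo} their $L^2_{t,x}$ norms are $\lesssim_\chi N^{1/2}\n{P_Nu}_{X_N}$, which is square summable. The convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A function $u\in X^s$ solves \eqref{eq} exactly when it is a fixed point of
\[
\Phi(u)=e^{it\Delta}u_0+\D P(u,\bar u,\partial_xu,\partial_x\bar u).
\]
Apply \eqref{hom} and Theorem \ref{multi} to each monomial. For $u,v$ in the closed ball of $X^s$ of radius $2\varepsilon\le1$, we get
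\[
\n{\Phi(u)-\Phi(v)}_{X^s}\le C_0\varepsilon^2\n{u-v}_{X^s},\qquad\n{\Phi(0)}_{X^s}\le\n{u_0}_{H^s}\le\varepsilon,
\]
with $C_0=C_0(s,P)$. If $C_0\varepsilon^2\le\frac12$, then $\Phi$ is a contraction of this ball into itself. The fixed points $u,v$ for data $u_0,v_0$ satisfy $\n{u-v}_{X^s}\le2\n{u_0-v_0}_{H^s}$.
\end{proof}

\section{The Proof of Theorem \ref{t3}}\label{s5}

In this section $I$ is arbitrary, $N$ ranges over $2^\Z$, and all the $A_N$ are annuli. Lemma \ref{basic}, \eqref{bern} and Theorem \ref{lin} hold with the same proofs. We need the maximal estimate of Kenig and Ruiz \cite{KR} and Kenig, Ponce and Vega \cite{KPV91}, in a form with absolute values inside the dyadic sum. The usual $TT^*$ proof gives this form too.

\begin{lemma}\label{KRlem}
Let $4\le p<\infty$ and $\sigma=\frac12-\frac1p$. For any functions $u_N$,
\[
\Big\|\sum_N|u_N|\Big\|_{L^p_xL^\infty_t}\lesssim\Big(\sum_NN^{2\sigma}\n{u_N}_{X_N}^2\Big)^{1/2}.
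\]
\end{lemma}

\begin{proof}
Let $h\ge0$ be bounded and compactly supported, with $\n h_{L^{p'}_xL^1_t}\le1$. Put $B_N=\sup_{W\in\W_N}\iint|W|h$. Then $\iint|u_N|h\le B_N\n{u_N}_{X_N}$, so by duality and Cauchy--Schwarz it suffices to prove $\sum N^{-2\sigma}B_N^2\lesssim1$.

Choose a real smooth $\chi$, supported in $\frac18\le|\xi|\le8$ and equal to $1$ on $\frac14\le|\xi|\le4$. Let
\[
K_N(t,x)=\frac1{2\pi}\int e^{i(x\xi-t\xi^2)}\chi(\xi/N)^2\,d\xi.
\]
Given $W\in\W_N$, choose $H$ with $|H|=h$ and $W\bar H=|W|h$. Then
\[
\Big(\iint|W|h\Big)^2\le\Big\|\int e^{-it\Delta}\chi(-i\partial_x/N)H(t)\,dt\Big\|_{L^2}^2=\iint(K_N*H)\bar H,
\]
where $*$ is space-time convolution. Hence $B_N^2\le\iint(|K_N|*h)h$.

Fix $(t,x)$ with $x\ne0$. Unless $N|t|/8<|x|<32N|t|$, we have $|x-2t\xi|\gtrsim|x|+N|t|$ on the support of the integrand. One integration by parts then gives $|K_N|\lesssim\min(N,|x|^{-1})$. For the $O(1)$ remaining values of $N$, the dispersive estimate and $p\ge4$ give
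\[
|K_N|\lesssim\min(N,|t|^{-\frac12})\lesssim N\min\big(1,(N|x|)^{-\frac12}\big)\le N(N|x|)^{-\frac2p}.
\]
Since $2\sigma=1-\frac2p$, it follows that $\sum_NN^{-2\sigma}|K_N(t,x)|\lesssim|x|^{-2/p}$. With $b(x)=\int h(t,x)\,dt$, the Hardy--Littlewood--Sobolev inequality yields
\[
\sum_NN^{-2\sigma}B_N^2\lesssim\iint\frac{b(x)b(y)}{|x-y|^{2/p}}\,dx\,dy\lesssim\n b_{L^{p'}}^2\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $m_N=\max(1,N)^s$ for data in $H^s$, and $m_N=N^{s_d}$ for data in $\dot H^{s_d}$. Give the data space the equivalent norm $\n{m_N\n{P_Ng}_{L^2}}_{\ell^2}$. Let $Z$ be the space of continuous functions of $t\in I$, with values in the data space, for which
\[
\n u_Z=\Big(\sum_Nm_N^2\n{P_Nu}_{X_N}^2\Big)^{1/2}<\infty.
\]
As in Section \ref{s3}, $Z$ is complete, finite dyadic sums converge in $Z$, and the analogue of \eqref{hom} holds.

Let $k$ be the degree of a monomial of $Q$. Then $k\ge5$ and $m_N\ge N^{s_k}$. By Lemma \ref{KRlem}, the function $u^*=\sum_N|P_Nu|$ satisfies
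\[
\n{u^*}_{L^{k-1}_xL^\infty_t}\lesssim\n u_Z.
\]
Suppose that $u_1,\dots,u_k$ have finitely many dyadic pieces. In the expansion of $P_N(u_1\cdots u_k)$, only terms with some frequency $M\ge N/(4k)$ contribute. Thus \eqref{bern}, \eqref{lin2} and \eqref{smo} give
\begin{align*}
m_N\n{P_N\D\partial_x(u_1\cdots u_k)}_{X_N}&\lesssim m_NN^{\frac12}\sum_j\sum_{M\gtrsim N}\n{P_Mu_j}_{L^\infty_xL^2_t}\prod_{i\ne j}\n{u_i^*}_{L^{k-1}_xL^\infty_t}\\
&\lesssim\sum_j\sum_{M\gtrsim N}\Big(\frac NM\Big)^{\frac12}m_M\n{P_Mu_j}_{X_M}\prod_{i\ne j}\n{u_i}_Z.
\end{align*}
By Young's inequality,
\[
\n{\D\partial_x(u_1\cdots u_k)}_Z\lesssim\prod_j\n{u_j}_Z.
\]
This extends to all $u_j\in Z$ by dominated convergence. Indeed, $u_1^*\in L^\infty_xL^2_t+L^\infty_{t,x}$, by \eqref{smo} for $N\ge1$ and \eqref{str} for $N<1$, so $u_1^*\cdots u_k^*$ is locally integrable. The contraction argument of Section \ref{s4} now applies in $Z$.
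\end{proof}

\section{The Proof of Theorem \ref{t2}}\label{s6}

We return to the inhomogeneous decomposition and the space $X^s$. In Section \ref{s4}, the length of $I$ entered only through \eqref{low1} and \eqref{low2}. It suffices to prove these two bounds for $k\ge5$, uniformly in $I$.

Lemma \ref{KRlem} with $p=4$, applied to the homogeneous dyadic pieces of a free wave, gives $\n{e^{it\Delta}g}_{L^4_xL^\infty_t}\lesssim\n g_{\dot H^{1/4}}$. Hence $\n W_{L^4_xL^\infty_t}\lesssim N^{1/4}$ for all $W\in\W_N$, including $N=1$. This bound passes to $X_N$ as in Lemma \ref{basic}(c). By \eqref{v} and \eqref{vq},
\[
\n{v_3\cdots v_k}_{L^2_xL^\infty_t}\le\n{v_{k-1}}_{L^4_xL^\infty_t}\n{v_k}_{L^4_xL^\infty_t}\prod_{j=3}^{k-2}\n{v_j}_{L^\infty_{t,x}}\lesssim c_k(N_k),
\]
which implies \eqref{low1}.

For \eqref{low2}, let $r\in\{2,4\}$ and $q=r(k-3)$. Then $4\le q<\infty$, so \eqref{vq} gives $\n R_{L^r_tL^\infty_x}\lesssim\prod_{j\ge4}N_j^{-2/q}$, which is summable. Theorem \ref{multi} and the contraction argument therefore hold on every $I$, with constants independent of $I$.\qed

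\begin{thebibliography}{99}
\small
\bibitem{Bej} I. Bejenaru, A new resolution space for nonlinear Schr\"odinger equations and applications, arXiv:2606.13927.
\bibitem{BIKT} I. Bejenaru, A. D. Ionescu, C. E. Kenig, D. Tataru, Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces, Ann. of Math. 173 (2011), 1443--1506.
\bibitem{BL} H. A. Biagioni, F. Linares, Ill-posedness for the derivative Schr\"odinger and generalized Benjamin--Ono equations, Trans. Amer. Math. Soc. 353 (2001), 3649--3659.
\bibitem{Guo} Z. Guo, Local well-posedness and a priori bounds for the modified Benjamin--Ono equation without using a gauge transformation, arXiv:0807.3764.
\bibitem{HO} N. Hayashi, T. Ozawa, Remarks on nonlinear Schr\"odinger equations in one space dimension, Differential Integral Equations 7 (1994), 453--461.
\bibitem{HIT} H. Hirayama, M. Ikeda, T. Tanaka, Well-posedness for the fourth-order Schr\"odinger equation with third order derivative nonlinearities, arXiv:2004.03215.
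\bibitem{IK} A. D. Ionescu, C. E. Kenig, Global well-posedness of the Benjamin--Ono equation in low-regularity spaces, J. Amer. Math. Soc. 20 (2007), 753--798.
\bibitem{KPV91} C. E. Kenig, G. Ponce, L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.
\bibitem{KPV93} C. E. Kenig, G. Ponce, L. Vega, Small solutions to nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 255--288.
\bibitem{KR} C. E. Kenig, A. Ruiz, A strong type $(2,2)$ estimate for a maximal operator associated to the Schr\"odinger equation, Trans. Amer. Math. Soc. 280 (1983), 239--246.
\bibitem{KO} T. Kondo, M. Okamoto, A sharp criterion for well-posedness of semilinear Schr\"odinger equations on the real line, arXiv:2610.21734.
\bibitem{MR} L. Molinet, F. Ribaud, Well-posedness results for the generalized Benjamin--Ono equation with small initial data, J. Math. Pures Appl. 83 (2004), 277--311.
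\bibitem{Por} D. Pornnopparath, Small data well-posedness for derivative nonlinear Schr\"odinger equations, J. Differential Equations 265 (2018), 3792--3840; arXiv:1710.07415.
\bibitem{Tak} H. Takaoka, Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity, Adv. Differential Equations 4 (1999), 561--580.
\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.
\bibitem{TZ} L. Tu, Y. Zhou, Physical space proof of bilinear estimates and applications to nonlinear dispersive equations, arXiv:2410.13656.
\end{thebibliography}

\end{document}
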